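\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Ex}{\mathbb{E}}

\title{\bf Non-radial Energy Scattering for a Focusing\\ Klein-Gordon Equation with a Cubic Convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miao and Zheng proved scattering below the ground state for radial solutions of the focusing Klein-Gordon-Hartree equation with potential $|x|^{-\gamma}$, $2<\gamma<\min\{4,d\}$. We remove the radial assumption for all such $\gamma$ when $d\ge12$, for $\gamma\ge 2+\frac1{2(d-6)}$ when $7\le d\le 11$, and for $\gamma>3-\varepsilon_d$, with some $\varepsilon_d>0$, when $3\le d\le 6$. For $\gamma\ge3$ we obtain a sharp energy-momentum threshold, given by the traveling ground states. The equation has no Lorentz invariance, and the virial functional orthogonal to the momentum changes sign below the ground state when $\gamma$ is close to $2$. The main new point is a nonlinear correction of the virial action which restores the sign.
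\end{abstract}

\section{Introduction}

We consider the Cauchy problem for the focusing Klein-Gordon-Hartree equation
\begin{equation}\label{eq}
\begin{cases}
\ddot u-\Delta u+u=f(u):=(|x|^{-\gamma}*u^2)u,\qquad (t,x)\in\R\times\R^d,\\
(u,\dot u)|_{t=0}=(u_0,u_1)\in\cH:=H^1(\R^d)\times L^2(\R^d).
\end{cases}
\end{equation}
Throughout, $u$ is real-valued, $d\ge3$ and $2<\gamma<\min\{4,d\}$. We write $\vec u=(u,\dot u)$ and
\[
N(\varphi)=\iint\frac{\varphi(x)^2\varphi(y)^2}{|x-y|^\gamma}\,dxdy .
\]
The flow preserves the energy and the momentum,
\[
E(\vec u)=\frac12\|\vec u\|_{\cH}^2-\frac14N(u),\qquad P(\vec u)=\int\dot u\,\nabla u\,dx .
\]
A global solution \emph{scatters} if there are free Klein-Gordon solutions $u_\pm$ such that $\|\vec u(t)-\vec u_\pm(t)\|_{\cH}\to0$ as $t\to\pm\infty$.

For the Klein-Gordon equation with a power nonlinearity, Ibrahim, Masmoudi and Nakanishi \cite{IMN} proved scattering below the ground state by the method of Kenig and Merle \cite{KM}. They need no symmetry, because a Lorentz transform reduces the momentum of a minimal counterexample to zero. The same invariance gives a threshold in terms of $E^2-|P|^2$; see Nakanishi and Schlag \cite{NS}.

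Equation \eqref{eq} is not Lorentz invariant. Small data scattering for it is due to Mochizuki \cite{Mo}. Miao and Zheng \cite{MZ} proved scattering for all data in the defocusing case, using Pausader's virial identity in a direction orthogonal to the momentum \cite{Pa}. The defocusing case $\gamma=4$ was treated in \cite{QZ}. In the focusing case the threshold is given by a ground state $\cW$, that is, a nonzero solution of $-\Delta\cW+\cW=f(\cW)$ of least energy. By \cite[Theorem 1.2]{MZ}, \emph{radial} data with $E(u_0,u_1)<E(\cW,0)$ and $\|u_0\|_{H^1}<\|\cW\|_{H^1}$ scatter. To our knowledge, the radial assumption has not been removed for any $d$ and $\gamma$.

For other focusing equations, Inui and Nishimura \cite{IN} and Inui, Komada and Nishimura \cite{IKN} recently showed by transverse scaling that the transverse virial functional is positive below the ground state. They treat a quadratic Schr\"odinger system and the fourth-order Schr\"odinger equation. Their method needs a nonlinearity that is $\dot H^{1/2}$-critical or supercritical, which for \eqref{eq} corresponds to $\gamma\ge3$. Directional stretching is also used by Chung and Han \cite{CH} for an energy-critical Hartree equation.

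Our first result goes below $\gamma=3$ in every dimension, and covers all $\gamma$ when $d\ge12$.

\begin{theorem}\label{thm1}
Let $2<\gamma<\min\{4,d\}$, and assume one of the following:
\begin{itemize}
\item[(a)] $d\ge12$;
\item[(b)] $7\le d\le11$ and $\gamma\ge2+\frac1{2(d-6)}$;
\item[(c)] $3\le d\le6$ and $\gamma>3-\varepsilon_d$, where $\varepsilon_d>0$ is a constant depending only on $d$.
\end{itemize}
Let $(u_0,u_1)\in\cH$ satisfy $E(u_0,u_1)<E(\cW,0)$, and let $u$ be the solution of \eqref{eq}.

(i) If $\|u_0\|_{H^1}<\|\cW\|_{H^1}$, then $u$ is global and scatters.

(ii) If $\|u_0\|_{H^1}>\|\cW\|_{H^1}$, then $u$ blows up in finite time in both directions.
\end{theorem}

Only (i) is new, since the proof of (ii) in \cite{MZ} does not use symmetry.

When $\gamma\ge3$ the threshold can be raised by taking the momentum into account. For $v\in\R^d$ with $|v|<1$, put
\begin{gather}
E_v=E+v\cdot P,\qquad Q_v(\varphi)=\|\varphi\|_{H^1}^2-\|v\cdot\nabla\varphi\|_2^2,\qquad
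m(v)=\inf_{\varphi\in H^1\setminus\{0\}}\frac{Q_v(\varphi)^2}{4N(\varphi)},\label{mv}\\
\cA_v=\big\{(u_0,u_1)\in\cH:\ E_v(u_0,u_1)<m(v),\ \ Q_v(u_0)<4m(v)\big\}.\nonumber
\end{gather}
By \cite[Lemma 3.3]{MZ}, $\cW$ minimizes $E(\varphi,0)$ among the $\varphi\neq0$ with $Q_0(\varphi)=N(\varphi)$. This says that $E(\cW,0)=m(0)$ and $\|\cW\|_{H^1}^2=4m(0)$. So $\cA_0$ is the set of data in Theorem \ref{thm1}(i).

\begin{theorem}\label{thm2}
Let $d\ge4$, $3\le\gamma<4$ and $|v|<1$. Every solution of \eqref{eq} with data in $\cA_v$ is global and scatters. The constant $m(v)$ is sharp: there is a nonzero traveling wave $\cW_v(x-vt)$ with $E_v=m(v)$ and $Q_v=4m(v)$, whose data lie on the boundary of $\cA_v$.
\end{theorem}

\begin{remark}
We will see that $m(v)\ge\sqrt{1-|v|^2}\,m(0)$. Hence, if $|P|<E$ and $E^2-|P|^2<E(\cW,0)^2$, the condition $E_v<m(v)$ holds with $v=-P/E$, however large $E$ is.
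\end{remark}

\begin{remark}
We expect Theorem \ref{thm1}(i) to hold without (a)--(c), but we do not prove this. It remains open for $3\le d\le11$ and $\gamma$ below the stated bounds. We have not computed $\varepsilon_d$.
\end{remark}

We outline the proof. If scattering fails, there is a nonzero solution whose orbit is precompact up to translations. Write $x=(x_1,x')$, with the $x_1$-axis along its momentum. The virial identity in $x'$ shows that a functional $K(u)$ has time average zero. For $\gamma\ge3$ we prove $K>0$ by transverse scaling, as in \cite{IN,IKN}. For $\gamma<2+\frac4{d+1}$ this inequality is false (Remark \ref{fail}). We therefore also differentiate the bounded quantity
\[
\frac{\||\nabla'|^{1/2}u\|_2^4}{\|u\|_2^2}\int u\dot u\,dx ,
\]
where $\nabla'$ is the gradient in $x'$. It acts as a normal form that exploits the time oscillation of Klein-Gordon waves. In effect it allows the Gagliardo-Nirenberg constant in dimension $d-1$ to exceed the one in dimension $d$ by a factor $(4/3)^{\gamma/2}$. The gain has the same origin as the one in the nonrelativistic limit in \cite{KSV}. Condition (a) is the inequality $\frac d{d-3}\le\frac43$.

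Section 2 contains the local theory. Section 3, the core of the paper, proves that the corrected functional is positive. Section 4 recalls the blow up argument. A critical element is constructed in Section 5 and excluded in Section 6.

We denote by $\|\cdot\|_p$ the $L^p(\R^d)$ norm and by $\langle\cdot,\cdot\rangle$ the $L^2$ scalar product. The Fourier transform is unitary. We fix the exponents
\[
\beta=\frac\gamma2,\qquad q=\frac{4d}{2d-\gamma}\in\Big(2,\frac{2d}{d-2}\Big),\qquad \frac1r=\frac12-\frac{\gamma}{3d},
\]
and set $S(I)=L^3(I;L^r(\R^d))$.

\section{Preliminaries}

\subsection{Strichartz estimate}

Let $2<p<\infty$, $2\le\rho<\infty$ and $\delta=\frac12-\frac1\rho$. Call $(p,\rho)$ admissible if, for some $\theta\in[0,1]$,
\begin{equation}\label{adm}
\frac2p\le(d-1+\theta)\delta,\qquad (d+\theta)\delta-\frac1p\le1 .
\end{equation}
For such pairs and $t_0\in I$ one has (\cite{Br,GV}; see \cite[Lemma 2.2]{MZ})
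\begin{equation}\label{str}
\|u\|_{L^p(I;L^\rho)}+\|\vec u\|_{L^\infty(I;\cH)}\lesssim\|\vec u(t_0)\|_{\cH}+\|\ddot u-\Delta u+u\|_{L^1(I;L^2)}.
\end{equation}
The pair $(3,r)$ satisfies \eqref{adm} with strict inequalities: take $\theta=1$ if $\gamma<3$, and $\theta=0$ if $\gamma\ge3$. So all pairs close to $(3,r)$ are admissible. The Hardy-Littlewood-Sobolev and H\"older inequalities give
\begin{equation}\label{hls}
\big\|(|x|^{-\gamma}*g)h\big\|_2\lesssim\|g\|_{r/2}\|h\|_r,\qquad
\big|\langle|x|^{-\gamma}*g,h\rangle\big|\lesssim\|g\|_{q/2}\|h\|_{q/2}.
\end{equation}
In particular $\|f(u)\|_{L^1(I;L^2)}\lesssim\|u\|_{S(I)}^3$.

A contraction in $S(I)$ now yields a unique maximal solution of \eqref{eq} with $\vec u$ continuous in $\cH$ and $u\in S(I)$ for compact $I$. It conserves $E$ and $P$. Since $(p,r)$ is admissible for some $p>3$, the local existence time depends only on $\|\vec u(0)\|_\cH$. Small data give global solutions with small $S(\R)$ norm. If $\|u\|_{S(\R)}<\infty$, then $f(u)\in L^1(\R;L^2)$, so $u$ scatters.

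\begin{lemma}\label{small}
For every $B>0$ there is $c_0>0$ with the following property. If $u$ is a solution on $I$ with $\|\vec u\|_{L^\infty(I;\cH)}\le B$ and $\|u\|_{L^\infty(I;L^q)}\le c_0$, then $\|u\|_{S(I)}\le1$.
\end{lemma}

\begin{proof}
For small $\vartheta>0$, define $p=3(1-\vartheta)$ and $\frac1r=\frac\vartheta q+\frac{1-\vartheta}\rho$. Then $(p,\rho)$ is admissible. On a compact $I'\subset I$, let $Z=\|u\|_{L^p(I';L^\rho)}$. H\"older's inequality gives $\|u\|_{S(I')}\le c_0^\vartheta Z^{1-\vartheta}$, so $Z\lesssim B+c_0^{3\vartheta}Z^{3(1-\vartheta)}$ by \eqref{str}. For small $c_0$, continuity in $I'$ gives $Z\lesssim B$, and the lemma follows.
\end{proof}

\subsection{Perturbation and decoupling}

\begin{lemma}\label{stab}
Let $u$ solve \eqref{eq} on $I\ni t_0$, and let $w$ solve $\ddot w-\Delta w+w=f(w)+e$ with $\|w\|_{S(I)}\le L$. If
\[
\epsilon:=\|\vec u(t_0)-\vec w(t_0)\|_\cH+\|e\|_{L^1(I;L^2)}\le\epsilon_0(L),
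\]
then $\|u-w\|_{S(I)}+\|\vec u-\vec w\|_{L^\infty(I;\cH)}\le C(L)\epsilon$.
\end{lemma}

\begin{proof}
Split $I$ into $O(1+L^3)$ intervals on which $\|w\|_S$ is small. On each of them apply \eqref{str}, the bound
$\|f(u)-f(w)\|_{L^1L^2}\lesssim(\|w\|_S^2+\|u-w\|_S^2)\|u-w\|_S$, and a continuity argument.
\end{proof}

\begin{lemma}\label{dec}
Let $\varphi_j$ be bounded in $H^1$ with $\inf_j\|\varphi_j\|_q>0$. After translating and passing to a subsequence, $\varphi_j\rightharpoonup\varphi\ne0$ in $H^1$, and $N(\varphi_j)=N(\varphi)+N(\varphi_j-\varphi)+o(1)$.
\end{lemma}

\begin{proof}
The existence of a nonzero weak limit is Lions' lemma \cite[Lemma I.1]{Lions}. Since $\varphi_j-\varphi\to0$ in $L^q_{loc}$, we have $\varphi(\varphi_j-\varphi)\to0$ and $(\varphi_j-\varphi)^2\rightharpoonup0$ in $L^{q/2}$. Expand $N(\varphi_j)$ and use \eqref{hls}.
\end{proof}

\section{Variational characterizations}

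\subsection{The potential well}

Let $J_v=\frac12Q_v-\frac14N$, so that
\[
E_v(u_0,u_1)=\tfrac12\|u_1+v\cdot\nabla u_0\|_2^2+J_v(u_0).
\]
The number $m(v)$ is positive by \eqref{hls}, and depends only on $|v|$. We will often use the formula
\begin{equation}\label{four}
N(\varphi)=c_{d,\gamma}\int|\xi|^{\gamma-d}\,|\widehat{\varphi^2}(\xi)|^2\,d\xi,\qquad c_{d,\gamma}>0.
\end{equation}

\begin{lemma}\label{well}
(i) If $Q_v(u_0)\le4m(v)$, then $Q_v(u_0)\le4J_v(u_0)\le4E_v(u_0,u_1)$, and $E_v(u_0,u_1)$ is comparable to $\|(u_0,u_1)\|_\cH^2$, with constants depending on $v$.

(ii) The set $\cA_v$ is bounded and invariant under the flow. Solutions with data in $\cA_v$ are global.

(iii) The traveling wave of Theorem \ref{thm2} exists, and $m(v)\ge\sqrt{1-|v|^2}\,m(0)$.
\end{lemma}

\begin{proof}
If $Q_v\le4m(v)$, then $N\le Q_v^2/(4m(v))\le Q_v$, which gives (i). In particular $Q_v=4m(v)$ is impossible when $E_v<m(v)$. This and the conservation of $E_v$ give (ii).

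For (iii), take a minimizing sequence for \eqref{mv} with $N=1$, and let $\varphi$ be as in Lemma \ref{dec}. Since $Q_v$ also decouples, $1\ge N(\varphi)^{1/2}+(1-N(\varphi))^{1/2}$. So $N(\varphi)=1$, and $\varphi$ is a minimizer. Let $\cW_v$ be its multiple with $Q_v=N=4m(v)$. Then
\[
-\Delta\cW_v+(v\cdot\nabla)^2\cW_v+\cW_v=f(\cW_v),
\]
so $\cW_v(x-vt)$ solves \eqref{eq}. It has $E_v=m(v)$ and does not scatter. Its data, multiplied by any $\mu\in(0,1)$, belong to $\cA_v$.

Finally let $v=|v|e_1$, $\mu=\sqrt{1-|v|^2}$ and $\tilde\varphi=\mu^{1/2}\varphi(\mu x_1,x')$. Then $Q_0(\tilde\varphi)=Q_v(\varphi)$, and $N(\tilde\varphi)\ge\mu N(\varphi)$ by \eqref{four}. Hence $m(v)\ge\mu\, m(0)$.
\end{proof}

\subsection{The transverse virial functional}

In the rest of this section $v$ is parallel to $e_1$, and $m=m(v)$. To $\varphi\in H^1$ we attach the quantities
\begin{gather*}
a_1=\frac{(1-|v|^2)\|\partial_1\varphi\|_2^2}{m},\qquad a_\perp=\frac{\|\nabla'\varphi\|_2^2}{m},\qquad M=\frac{\|\varphi\|_2^2}{m},\qquad n=\frac{N(\varphi)}{4m},\\
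D=2-\frac{2J_v(\varphi)}m=2+2n-a_1-a_\perp-M,\qquad
F=\frac{\||\nabla'|^{1/2}\varphi\|_2^4}{m\|\varphi\|_2^2},\\
K=a_\perp-\frac\gamma{4m}\iint\frac{|x'-y'|^2}{|x-y|^{\gamma+2}}\,\varphi(x)^2\varphi(y)^2\,dxdy .
\end{gather*}
For $\varphi\neq0$, the Cauchy-Schwarz inequality gives
\[
\omega:=F/a_\perp\in(0,1].
\]
With $F(0)=0$, the functional $F$ is continuous on $H^1$. The definition of $m$ reads
\begin{equation}\label{neh}
16\,n\le(a_1+a_\perp+M)^2 .
\end{equation}
We call $\varphi$ \emph{trapped} if $(\varphi,\varphi_1)\in\cA_v$ for some $\varphi_1$ and $\varphi\neq 0$. Equivalently, $\varphi\ne0$, $D>0$ and $a_1+a_\perp+M<4$. In that case $0<n<1$ and $0<D<2$. The corrected functional is
\begin{equation}\label{L}
L_\lambda=K+\lambda\big[F(1-n)-(F+a_\perp)D\big].
\end{equation}

\begin{proposition}\label{pos}
In each of the following cases, $L_\lambda(\varphi)>0$ for all trapped $\varphi$.
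\begin{itemize}
\item[(A)] $\gamma\ge3$, $|v|<1$ and $\lambda=0$.
\item[(B)] $\gamma<3$, $v=0$, $\lambda=\frac13$, and (a) or (b) of Theorem \ref{thm1} holds.
\item[(C)] $3-\varepsilon_d<\gamma<3$, $v=0$, $3\le d\le6$ and $\lambda=\lambda_d$, for suitable $\varepsilon_d,\lambda_d>0$.
\end{itemize}
\end{proposition}

Case (A) is contained in the next lemma.

\begin{lemma}\label{scal}
Let $\varphi$ be trapped. If $\gamma\ge3$, then $K>0$. If $\gamma=3-s<3$, then
\begin{equation}\label{near}
K\ge n^2D-\frac{s(1-n)}{n^2}.
\end{equation}
\end{lemma}

\begin{proof}
For $\ell>-1$, let $\varphi_\ell=(1+\ell)^{(d-1)/4}\varphi(x_1,\sqrt{1+\ell}\,x')$ and $G(\ell)=N(\varphi_\ell)/N(\varphi)$. This scaling fixes $a_1$ and $M$, and multiplies $a_\perp$ by $1+\ell$. It replaces the kernel $|z|^{-\gamma}$ by $(z_1^2+|z'|^2/(1+\ell))^{-\beta}$. Hence
\[
K=a_\perp-2nG'(0).
\]
By \eqref{four}, $G$ is an average, over $\theta=|\xi'|^2/|\xi|^2\in[0,1]$, of the functions
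\[
g_\theta(\ell)=(1+\ell)^{(d-1)/2}(1+\theta\ell)^{-(d-\gamma)/2}.
\]
So $G$ is increasing, $G'(0)\le\frac{d-1}2$, and $G(\ell)\ge(1+\ell)^{1/2}$ for $\ell\ge0$. With $\zeta=\frac{1-\theta}{1+\theta\ell}$, differentiation gives
\begin{equation}\label{conv}
(1+\ell)^2\frac{g_\theta''}{g_\theta}=\Big(\frac{\gamma-3}2+\frac{d-\gamma}2\zeta\Big)^2+\frac{d-\gamma}2\zeta^2+\frac{\gamma-3}2\ge\frac{\gamma-3}2 .
\end{equation}
Choose $\ell>0$ with $nG(\ell)=1$. Then $\ell\le n^{-2}-1\le2(1-n)n^{-2}$. Applying \eqref{neh} to $\varphi_\ell$, we find $a_1+(1+\ell)a_\perp+M\ge4$. This is the same as
\[
\ell K\ge D+2n\big[G(\ell)-1-\ell G'(0)\big].
\]
If $\gamma\ge3$, then $G$ is convex by \eqref{conv}, and so $K>0$. If $\gamma=3-s$, then $nG''\ge-s/2$ on $[0,\ell]$. Therefore $K\ge D/\ell-s\ell/2$, which implies \eqref{near}.
\end{proof}

\begin{remark}\label{fail}
For $v=0$ and $\gamma<2+\frac4{d+1}$, the functional $K$ is negative at some trapped functions. Indeed, for a radial ground state $\varphi=\cW$, averaging over the sphere gives
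\[
G''(0)=\beta\,\frac{d-1}d\Big[(\beta+1)\frac{d+1}{d+2}-2\Big]<0 .
\]
Take a small $\ell<0$ and $\mu^2=G'(0)/G'(\ell)<1$. Then $K(\mu\cW_\ell)=0$, while
\[
J_0(\mu\cW_\ell)/m=1-(1-\mu^2)^2+\tfrac12G''(0)\ell^2+O(|\ell|^3)<1 .
\]
So $\mu\cW_\ell$ is trapped, and a slightly larger $\mu$ makes $K$ negative.
\end{remark}

\subsection{Dimensions $d\ge7$}

In this subsection $v=0$ and $1<\beta<\frac32$. Applying \eqref{neh} to $\mu^{d/2}\varphi(\mu x)$ and optimizing in $\mu$, we obtain for all $\varphi\in H^1$
\begin{equation}\label{GN}
n\le\Big(\frac{a_1+a_\perp}\gamma\Big)^\beta\Big(\frac M{4-\gamma}\Big)^{2-\beta}.
\end{equation}
We first compare \eqref{GN} with an inequality in the transverse variables.

\begin{lemma}\label{dim}
Assume (a) or (b). There is $\kappa>0$ such that, for all $\varphi\in H^1\setminus\{0\}$,
\begin{equation}\label{GNperp}
\frac1{4m}\iint\frac{\varphi(x)^2\varphi(y)^2}{|x'-y'|^\gamma}\,dxdy\le\Big(\frac{(1+\kappa\omega)a_\perp}\gamma\Big)^\beta\Big(\frac M{4-\gamma}\Big)^{2-\beta}.
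\end{equation}
In case (a), $\kappa=\frac13$. In case (b), $\kappa\le\frac\gamma3$ and $\frac9{16}\kappa^2\le\gamma-2$.
\end{lemma}

\begin{proof}
Let $\nu=d-1$ and $p=\frac{\nu}{\nu-\beta}$. The sharp Hardy-Littlewood-Sobolev inequality \cite{Lieb} and its dual, the sharp Sobolev inequality \cite{Lieb,CT}, state that on $\R^\nu$
\begin{align*}
\langle|x|^{-\gamma}*g,g\rangle&\le\pi^{\beta}\,\frac{\Gamma(\frac\nu2-\beta)}{\Gamma(\nu-\beta)}\Big(\frac{\Gamma(\nu)}{\Gamma(\frac\nu2)}\Big)^{1-\frac{2\beta}\nu}\|g\|_p^2,\\
\|g\|_{2p}^2&\le(4\pi)^{-\frac\beta2}\,\frac{\Gamma(\frac{\nu-\beta}2)}{\Gamma(\frac{\nu+\beta}2)}\Big(\frac{\Gamma(\nu)}{\Gamma(\frac\nu2)}\Big)^{\frac\beta\nu}\big\||\nabla|^{\beta/2}g\big\|_2^2 .
\end{align*}
Apply the first to $g=\int\varphi^2dx_1$, then use Minkowski's inequality, and apply the second to $\varphi(x_1,\cdot)$. The double integral in \eqref{GNperp} is thus at most $C_1\||\nabla'|^{\beta/2}\varphi\|_2^4$, where
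\[
C_1=4^{-\beta}\,\frac{\Gamma(\nu)\,\Gamma(\frac\nu2-\beta)}{\Gamma(\nu-\beta)\,\Gamma(\frac\nu2)}\Big(\frac{\Gamma(\frac{\nu-\beta}2)}{\Gamma(\frac{\nu+\beta}2)}\Big)^2 .
\]
Interpolating $|\xi'|^\beta$ between $|\xi'|$ and $|\xi'|^2$ gives
\[
\||\nabla'|^{\beta/2}\varphi\|_2^4\le m^2\omega^{2-\beta}a_\perp^\beta M^{2-\beta}.
\]
On the other hand, testing \eqref{GN} with $e^{-|x|^2/2}$ gives
\[
\frac4{m\gamma^\beta(4-\gamma)^{2-\beta}}\ge C_2:=d^{-\beta}\,\frac{\Gamma(\frac d2-\beta)}{\Gamma(\frac d2)} .
\]
Put $k=(C_1/C_2)^{1/\beta}$. Since $(2-\beta)/\beta\ge\frac13$, inequality \eqref{GNperp} holds as soon as
\begin{equation}\label{kk}
k\,\omega^{1/3}\le1+\kappa\omega\qquad\text{for }0<\omega\le1 .
\end{equation}

To bound $k$, regard $h(\beta)=\log(C_1/C_2)-\beta\log\frac d{d-3}$ as a function on $[0,2]$. We have
\[
h(0)=h(1)=0,\qquad e^{h(2)}=\frac{(d-2)^2(d-4)}{(d-1)^2(d-5)} .
\]
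Let $Z(x)=-(\log\Gamma)'''(x)=2\sum_{j\ge0}(x+j)^{-3}$. This function is positive and decreasing, and $\frac14Z(x/2)=4\sum_{j\ge0}(x+2j)^{-3}\ge Z(x)$. Hence
\[
h'''=\Big[Z\big(\tfrac\nu2-\beta\big)-Z\big(\tfrac d2-\beta\big)\Big]+\Big[\tfrac14Z\big(\tfrac{\nu-\beta}2\big)-Z(\nu-\beta)\Big]+\tfrac14Z\big(\tfrac{\nu+\beta}2\big)>0 .
\]
So on $[1,2]$ the function $h$ lies below its quadratic interpolant $\frac12\beta(\beta-1)h(2)$. Now
\[
(d-1)^2(d-5)-(d-2)^2(d-4)=d^2-9d+11>0\qquad\text{for }d\ge8,
\]
while $e^{h(2)}=\frac{25}{24}$ for $d=7$. We conclude that
\[
k\le\frac d{d-3}\quad(d\ge8),\qquad k\le\frac74\Big(\frac{25}{24}\Big)^{1/4}<1.77\quad(d=7).
\]

If $d\ge12$, then $k\omega^{1/3}\le\frac43\omega^{1/4}\le1+\frac\omega3$, which is \eqref{kk}. In general, $\frac12+\frac12+\kappa\omega\ge3(\kappa\omega/4)^{1/3}$, so \eqref{kk} holds if $\kappa\ge4k^3/27$. For $d=7,8,9,10,11$ we may therefore take $\kappa=\frac56,\frac23,\frac12,\frac9{20},\frac25$ respectively. Under (b) these values satisfy $\kappa\le\frac\gamma3$ and $\frac9{16}\kappa^2\le\gamma-2$.
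\end{proof}

\begin{proof}[Proof of Proposition \ref{pos}(B)]
\textbf{Step 1: the energy constraint.} Let $y=M/(4-\gamma)$ and $\alpha=\beta-1\in(0,\frac12)$. Define $X,Y,t>0$ and $\delta$ by
\[
n=X^\beta y^{2-\beta}=XY,\qquad t=X/Y,\qquad a_1+a_\perp=\gamma X(1+\delta).
\]
By \eqref{GN}, $\delta\ge0$. Since $y=Yt^{-\alpha/(1-\alpha)}$, the definition of $D$ becomes
\begin{equation}\label{gap}
\frac D2=(1-X)(1-Y)-Yg,\qquad g:=\beta t\delta+\alpha t+(1-\alpha)t^{-\frac\alpha{1-\alpha}}-1 .
\end{equation}
From $e^x\ge1+x$ we get $g\ge\beta t\delta+\alpha(t-1-\log t)\ge0$. Hence $(1-X)(1-Y)>0$. As $XY=n<1$, both $X$ and $Y$ lie in $(0,1)$. In particular $t>X$. Minimizing the lower bound for $g$ over $t$, and using $\log(1+x)\ge\frac{2x}{2+x}$, we arrive at
\begin{equation}\label{g}
g\ge X\delta,\qquad g\ge\alpha\log\Big(1+\frac{\beta\delta}\alpha\Big)\ge\frac{2\alpha\beta\delta}{2\alpha+\beta\delta}.
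\end{equation}

\textbf{Step 2: anisotropy.} Let $\eta\in(0,1)$ be the mean of $(x_1-y_1)^2/|x-y|^2$ for the probability measure $N(\varphi)^{-1}|x-y|^{-\gamma}\varphi(x)^2\varphi(y)^2dxdy$. Put
\[
p=\Big(\frac{(1-\eta)a_\perp}{\gamma X}\Big)^{1/2},\qquad p_1=\Big(\frac{\eta a_1}{\gamma X}\Big)^{1/2},\qquad \tau=\frac{1-\eta}p,\qquad \sigma=\tau^2-1 .
\]
Then
\begin{equation}\label{Kt}
K=a_\perp-\gamma(1-\eta)n=a_\perp(1-\tau^2Y),\qquad 1+\delta=\frac{p^2}{1-\eta}+\frac{p_1^2}\eta .
\end{equation}
By Jensen's inequality, $N(\mu^{1/2}\varphi(\mu x_1,x'))\ge N(\varphi)(\eta\mu^{-2}+1-\eta)^{-\beta}$. So \eqref{GN} gives
\[
\gamma X\le(\eta\mu^{-2}+1-\eta)(\mu^2a_1+a_\perp)\qquad\text{for all }\mu>0 .
\]
Minimizing in $\mu$ yields $p+p_1\ge1$. Again by Jensen's inequality, the left side of \eqref{GNperp} is at least $n(1-\eta)^{-\beta}$. Hence
\[
1/p\le\rho:=(1+\kappa\omega)^{1/2}.
\]

Suppose that $\sigma>0$. Then $p<1-\eta<1$ and $1<\tau<1/p\le\rho$. Thus $\sigma<\kappa\omega$, and
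\[
\delta\ge\frac{p^2}{1-\eta}+\frac{(1-p)^2}\eta-1=\frac{(1-\eta-p)^2}{\eta(1-\eta)}=\frac{(\tau-1)^2}{\tau(1/p-\tau)}\ge\frac{(\tau-1)^2}{\tau(\rho-\tau)} .
\]
Since $\tau(\rho-\tau)\le\frac12(\rho^2-\tau^2)$ and $(\tau+1)^2\le4+2\sigma$, it follows that
\begin{equation}\label{sig}
\sigma^2\le\delta\,(2+\sigma)(\kappa\omega-\sigma)\qquad\text{if }\sigma>0 .
\end{equation}

\textbf{Step 3: reduction.} By \eqref{L} and \eqref{Kt},
\begin{align*}
\frac{3L_{1/3}}{a_\perp}&=3(1-\tau^2Y)+\omega(1-XY)-(1+\omega)D\\
&=(3+\omega)(1-Y)+Y\big[\omega(1-X)-3\sigma\big]-(1+\omega)D .
\end{align*}
Substitute $1-Y=(Yg+D/2)/(1-X)$ from \eqref{gap}. The resulting coefficient of $D$ is
\[
\frac{3+\omega}{2(1-X)}-(1+\omega)>0 .
\]
So $L_{1/3}>0$ will follow from
\begin{equation}\label{goal}
\frac{(3+\omega)g}{1-X}+\omega(1-X)\ge3\sigma .
\end{equation}
This is clear if $\sigma\le0$, so let $\sigma>0$.

\textbf{Step 4: case (a).} Here $\kappa=\frac13$, so $\sigma<\frac13$ and $\zeta:=\omega-3\sigma>0$. By \eqref{sig}, $9\sigma^2\le7\delta\zeta$. Therefore
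\[
\frac{3X\delta}{1-X}+\zeta(1-X)\ge2\sqrt{3\delta\zeta X}\ge3\sigma X .
\]
Adding $3\sigma(1-X)$ to both sides and using $g\ge X\delta$, we obtain \eqref{goal}.

\textbf{Step 5: case (b).} By \eqref{g} and \eqref{sig},
\[
\frac{\sigma^2}g\le\frac{(2+\sigma)(\kappa\omega-\sigma)}\beta+\frac{\sigma^2}{2\alpha}.
\]
The right side is convex in $\sigma\in[0,\kappa\omega]$, because $2\alpha<\beta$. Its values at the endpoints are
\[
\frac{2\kappa\omega}\beta\le\frac43\omega\qquad\text{and}\qquad\frac{\kappa^2\omega^2}{\gamma-2}\le\frac{16}9\omega^2 ,
\]
and both are at most $\frac49\omega(3+\omega)$. Thus $3\sigma\le2\sqrt{\omega(3+\omega)g}$, and \eqref{goal} follows from the arithmetic-geometric mean inequality.
\end{proof}

\subsection{Dimensions $3\le d\le6$}

\begin{proof}[Proof of Proposition \ref{pos}(C)]
Let $\gamma=3-s$ with $0<s\le\frac14$. In this proof the positive constants $c$, $C$ depend only on $d$. We denote by $\epsilon(s)$ positive quantities that are independent of $\varphi$ and tend to $0$ with $s$. Put $\psi=\varphi/\sqrt m$. By \eqref{four},
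\[
n=c_\gamma\int|\xi|^{\gamma-d}|\widehat{\psi^2}|^2d\xi,\qquad c_\gamma=mc_{d,\gamma}/4 .
\]
Testing \eqref{neh} with a fixed Gaussian $\psi$ shows that $c_\gamma\le C$.

\textbf{Step 1: an anisotropic bound.} Set $b=\frac12$ if $d=3$, and $b=\frac{\gamma(d-1)}{4d}\in[\frac{33}{64},\frac34]$ if $d\ge4$. We use Sobolev's inequality separately in $x_1$ and $x'$, together with Minkowski's inequality. For $d\ge4$ this gives
\[
n\le C\|\psi\|_q^4\le C\big\||\partial_1|^{\frac\gamma4-b}|\nabla'|^b\psi\big\|_2^4 .
\]
For $d=3$, let $I_s=\int|\xi_1|^{-s}|\widehat{\psi^2}|^2d\xi$. Then $n\le c_\gamma I_s$, and
\[
I_s\le C\|\psi\|^4_{L^4_{x'}L^{4/(1+s)}_{x_1}}\le C\big\||\partial_1|^{\frac\gamma4-b}|\nabla'|^b\psi\big\|_2^4 .
\]
Let $\Ex$ be the mean for the probability measure $M^{-1}|\hat\psi|^2d\xi$. Since $\frac\beta2+\frac b3\le1$, H\"older's inequality gives
\[
\Ex\big[|\xi_1|^{\beta-2b}|\xi'|^{2b}\big]\le(\Ex\xi_1^2)^{\frac\beta2-b}\big(\Ex|\xi'|^{\frac32}\big)^{\frac{4b}3},\qquad
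\Ex|\xi'|^{\frac32}\le\big(\Ex|\xi'|\,\Ex|\xi'|^2\big)^{\frac12}=\omega^{\frac14}\Big(\frac{a_\perp}M\Big)^{\frac34}.
\]
Hence, for all $\varphi\neq0$,
\begin{equation}\label{ani}
\big\||\partial_1|^{\frac\gamma4-b}|\nabla'|^b\psi\big\|_2^4\le M^{2-\beta}a_1^{\beta-2b}\,\omega^{\frac{2b}3}a_\perp^{2b}.
\end{equation}
In particular, trapped functions satisfy
\begin{equation}\label{ani2}
n\le C\omega^{1/3}a_\perp^{2b}\le Ca_\perp .
\end{equation}

\textbf{Step 2: an almost sharp bound for $d=3$.} Let $H=a_\perp(a_1+M)$ and $C_*=\sup_{\psi\ne0}\|\psi\|_4^4/\|\psi\|_{H^1}^4$. Note that $I_0=\|\psi\|_4^4$. The scaling $\psi_\ell$ of Lemma \ref{scal} multiplies $I_0$ by $1+\ell$. Choosing $(1+\ell)a_\perp=a_1+M$, we get $I_0\le4C_*H$. Step 1 with $s=\frac14$ gives $I_{1/4}\le CH$. By H\"older's inequality,
\[
I_s\le I_0^{1-4s}I_{1/4}^{4s}\le(4C_*+\epsilon(s))H .
\]
Next let $s\to0$ in \eqref{neh} with $\psi$ fixed. By Fatou's lemma, $\limsup_{s\to0}c_\gamma\le1/(16C_*)$. Therefore
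\begin{equation}\label{sharp3}
4n\le(1+\epsilon(s))\,a_\perp(a_1+M).
\end{equation}

\textbf{Step 3: a lower bound for $K$.} Let $\varphi$ be trapped with $K<a_\perp/2$. We claim that
\begin{equation}\label{claim}
\omega\ge c,\qquad K\ge a_\perp\big[cD-\epsilon(s)(1-n)\big].
\end{equation}
Since $K\ge a_\perp-3n$, we have $a_\perp<6n$. By \eqref{ani2}, $\omega\ge c$. If $d\ge4$, then $2b\ge\frac{33}{32}$, and \eqref{ani2} also gives $n\ge c$. Whenever $n$ is bounded below, we have $c\le a_\perp\le4$, and \eqref{claim} follows from \eqref{near}.

It remains to consider $d=3$ and $n\le\frac16$, so that $a_\perp<1$. Since $G'(0)\le1$, we have $K\ge K_0:=a_\perp-2n$. Also $a_1+M=2-D-K_0$ and $a_1+M<4$. So \eqref{sharp3} gives
\[
K_0\ge a_\perp\Big(\frac D2+\frac{K_0}2-2\epsilon(s)\Big).
\]
As $\frac12\le1-\frac{a_\perp}2\le1$, we get $K_0\ge a_\perp(\frac D2-4\epsilon(s))$. This proves \eqref{claim}, because $1-n\ge\frac56$.

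\textbf{Step 4: conclusion.} We may assume $c\le\frac14$ in \eqref{claim}. Take $\lambda=c/4$. If $K\ge a_\perp/2$, then $L_\lambda\ge a_\perp(\frac12-4\lambda)>0$. Otherwise,
\[
L_\lambda\ge a_\perp\big[(c-2\lambda)D+(\lambda c-\epsilon(s))(1-n)\big],
\]
which is positive for all sufficiently small $s$.
\end{proof}

\section{Blow up}

For completeness we prove Theorem \ref{thm1}(ii), following \cite{PS} and \cite[Section 4]{MZ}. By Lemma \ref{well}(i), the inequality $\|u(t)\|_{H^1}^2>4m(0)$ persists. So $y=\|u\|_2^2$ satisfies
\[
\ddot y=6\|\dot u\|_2^2+2\|u\|_{H^1}^2-8E\ge6\|\dot u\|_2^2+8(m(0)-E).
\]
If $u$ existed for all $t>0$, then $\dot y>0$ eventually, and $y\ddot y\ge\frac32\dot y^2$. Thus $y^{-1/2}$ would be positive, concave and strictly decreasing on a half-line, which is impossible. Negative times are handled in the same way.

\section{Concentration compactness}

This section applies to all $2<\gamma<\min\{4,d\}$ and $|v|<1$. For $v=0$, its conclusion is \cite[Proposition 6.1]{MZ}. Since we need general $v$, we give a proof along the lines of \cite{KM}. Define
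\[
\Lambda(e)=\sup\big\{\|u\|_{S(\R)}:\ \vec u(0)\in\cA_v,\ E_v(\vec u)\le e\big\},\qquad E_c=\sup\{e<m(v):\Lambda(e)<\infty\}.
\]
By Lemma \ref{well}(i) and the small data theory, $E_c>0$. If $E_c=m(v)$, then all data in $\cA_v$ scatter. Let $c_0$ be the constant of Lemma \ref{small} for the bounded set $\cA_v$.

\begin{lemma}\label{PSlem}
Suppose $E_c<m(v)$. Let $u_j$ be solutions in $\cA_v$ with
\[
\limsup_jE_v(\vec u_j)\le E_c,\qquad\|u_j\|_{S(\R)}\to\infty,\qquad\|u_j(0)\|_q\ge c_0 ,
\]
where infinite $S(\R)$ norms are allowed. Then, after translations in $x$, a subsequence of $\vec u_j(0)$ converges in $\cH$ to an element of $\cA_v$.
\end{lemma}

\begin{proof}
By Lemma \ref{dec}, we may assume that $\vec u_j(0)=\vec w(0)+\vec z_j(0)$, with $\vec w(0)\ne0$ and $\vec z_j(0)\rightharpoonup0$. Both $Q_v$ and $E_v$ decouple, up to $o(1)$. Since $\limsup Q_v(u_j(0))\le4E_c<4m(v)$, Lemma \ref{well}(i) applies to both pieces for large $j$. So they have nonnegative $E_v$, and they belong to $\cA_v$.

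Suppose that $\|\vec z_j(0)\|_\cH$ stays away from $0$ along a subsequence. Then both pieces have $E_v\le e$ for some $e<E_c$ and all large $j$. The corresponding solutions $w$ and $z_j$ are thus bounded in $S(\R)$. By \eqref{str}, they are bounded in every admissible norm.

By the Arzel\`a-Ascoli theorem, a subsequence of $z_j$ converges in $C_{loc}(\R;L^q_{loc})$ to some $z\in S(\R)$. For each $t$ and each test function $\chi$, we have $z_j^2\rightharpoonup z^2$ and $\chi z_j\to\chi z$ in $L^{q/2}$. By \eqref{hls}, $f(z_j)\to f(z)$ as distributions. So $z$ solves \eqref{eq} with zero data, and $z=0$. Interpolating with a bound in $L^3L^\rho$ for some $\rho>r$, we obtain
\begin{equation}\label{loc}
z_j\to0\quad\text{in }L^3_{loc}(\R;L^r_{loc}).
\end{equation}

We claim that $f(w+z_j)-f(w)-f(z_j)\to0$ in $L^1(\R;L^2)$. With $V=|x|^{-\gamma}$, this difference equals
\[
2\big(V*(wz_j)\big)(w+z_j)+(V*w^2)z_j+(V*z_j^2)w .
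\]
By \eqref{hls} and density, we may assume $w\in C_c^\infty(\R^{1+d})$. The first term tends to $0$ by \eqref{loc}. So does the second, after approximating $V*w^2$ in $L^{3/2}_tL_x^{3d/\gamma}$ by compactly supported functions. In the third term, the part of $z_j^2$ supported in $|x|\le R$ is handled by \eqref{loc}. On the support of $w$, and for large $R$, the remaining part of the convolution is bounded by
\[
\|V\|_{L^{3d/(2\gamma)}(|x|>R/2)}\,\|z_j(t)\|_r^2 .
\]
Its contribution tends to $0$ as $R\to\infty$, uniformly in $j$. This proves the claim.

Lemma \ref{stab}, applied to $w+z_j$, now bounds $\|u_j\|_{S(\R)}$. This is a contradiction, so $\vec z_j(0)\to0$.
\end{proof}

\begin{proposition}\label{crit}
If $E_c<m(v)$, there are a nonzero solution $u_c$ in $\cA_v$ and a Lipschitz path $x(t)$ such that the closure $\cK$ of $\{\vec u_c(t,\cdot+x(t)):t\ge0\}$ in $\cH$ is compact. Moreover $\cK\subset\cA_v\setminus\{0\}$.
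\end{proposition}

\begin{proof}
Take solutions $u_j$ in $\cA_v$ with $E_v(\vec u_j)\le E_c+1/j$ and $\|u_j\|_{S(\R)}\to\infty$. By Lemma \ref{small}, we may translate time so that $\|u_j(0)\|_q\ge c_0$. Lemma \ref{PSlem} gives a limit solution $u_c$ with $E_v(\vec u_c)\le E_c$. By Lemma \ref{stab}, $\|u_c\|_{S(\R)}=\infty$. The symmetry $u(t,x)\mapsto u(-t,-x)$ preserves $E_v$ and $\cA_v$, so we may assume $\|u_c\|_{S(0,\infty)}=\infty$.

The closed set $\mathcal T=\{t\ge0:\|u_c(t)\|_q\ge c_0\}$ is unbounded, by Lemma \ref{small}. Its gaps have bounded length. Otherwise there are $s_j\in\mathcal T$ with $s_j\ge j$ and $(s_j-j,s_j)\cap\mathcal T=\emptyset$. By Lemma \ref{PSlem}, translates of $\vec u_c(s_j)$ converge along a subsequence to the data of a solution $w$ in $\cA_v$. By continuity of the flow, $\|w(t)\|_q\le c_0$ for $t\le0$. Hence $\|w\|_{S(-\infty,0)}\le1$. Then Lemma \ref{stab} bounds $\|u_c\|_{S(0,s_j)}$ uniformly in $j$, which is absurd.

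By Lemma \ref{PSlem} and continuity of the flow, every sequence $\vec u_c(t_j)$ with $t_j\ge0$ now has a subsequence that converges up to translations. The limits lie in $\cA_v\setminus\{0\}$, because $0<E_v(\vec u_c)<m(v)$ and $Q_v\le4E_v$.

For each integer $j\ge0$, let $x_j$ be the center of a unit ball on which the local $H^1\times L^2$ norm of $\vec u_c(j)$ is largest. Then $\{\vec u_c(j,\cdot+x_j)\}_j$ is precompact. Hence so is $\{\vec u_c(t,\cdot+x_j):j\ge0,\ j\le t\le j+1\}$. Neither set accumulates at $0$, so comparing them at $t=j+1$ shows that $x_{j+1}-x_j$ is bounded. Take for $x(t)$ the piecewise linear interpolation of the points $x_j$.
\end{proof}

\section{Extinction of the critical element}

Suppose that $E_c<m(v)$, and let $u=u_c$ be given by Proposition \ref{crit}.

We first align $v$ with the momentum $P$ of $u$. If $v\neq0$ and $P\ne0$, move $v$ along a shortest arc of the sphere of radius $|v|$ to $-|v|P/|P|$. Along this arc $m(v)$ is constant and $E_v(\vec u)$ does not increase. By Lemma \ref{well}(i), $Q_v$ cannot reach $4m(v)$ on $\cK$. So $\cK\subset\cA_v$ for the new $v$ as well. After a rotation we may therefore assume, in all cases, that $v$ and $P$ are parallel to $e_1$. We use the notation of Section 3.2, with $\varphi=u(t)$.

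\subsection{The virial identity orthogonal to the momentum}

The following argument is that of Pausader \cite{Pa}; see also \cite[Section 7.1]{MZ}.

\begin{lemma}\label{vir}
We have $\frac1T\int_0^TK(u(t))\,dt\to0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(\R^d)$ equal $1$ on the unit ball. For $R\ge1$ and $z=x-x(t)$, put
\[
A(t,x)=\chi(z/R)\,(0,z'),\qquad I(t)=\int\Big(A\cdot\nabla u+\frac12(\operatorname{div}A)u\Big)\dot u\,dx .
\]
Then $|I(t)|\lesssim R$. The operator $A\cdot\nabla+\frac12\operatorname{div}A$ is antisymmetric. Integrating by parts, and symmetrizing the nonlinear term, we find for almost every $t$
\begin{align*}
\dot I={}&-\sum_{i,k}\int\partial_iA_k\,\partial_iu\,\partial_ku\,dx+\frac\gamma4\iint\frac{(A(x)-A(y))\cdot(x-y)}{|x-y|^{\gamma+2}}\,u(x)^2u(y)^2\,dxdy\\
&+\int(\partial_tA\cdot\nabla u)\dot u\,dx+\frac12\int(\operatorname{div}\partial_tA)u\dot u\,dx+\frac14\int(\Delta\operatorname{div}A)u^2\,dx .
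\end{align*}
This is justified for energy solutions by approximation, since $f(u)\in L^1_{loc}L^2$.

The derivatives $\nabla A$ and $\partial_tA$ are bounded uniformly in $R$. The last two integrals are $O(1/R)$. On $|z|\le R$ we have $A=(0,z')$ and $\partial_tA=-(0,\dot x'(t))$. By \eqref{hls} and the compactness of $\cK$, the contributions of the region $|z|>R$ tend to $0$ as $R\to\infty$, uniformly in $t\ge0$. Hence
\[
\dot I=-mK(u)-\dot x'(t)\cdot\int\dot u\,\nabla'u\,dx+o_R(1)=-mK(u)+o_R(1),
\]
because $P$ is parallel to $e_1$. Average over $[0,T]$, let $T\to\infty$, and then let $R\to\infty$.
\end{proof}

\subsection{The correction term}

\begin{lemma}\label{cor}
Let $v=0$, and let $u$ be a solution in $\cA_0$. Then $B(t)=m^{-1}F(u)\langle u,\dot u\rangle$ is bounded and $C^1$, and
\[
F(1-n)-(F+a_\perp)D\le-\tfrac12\dot B .
\]
\end{lemma}

\begin{proof}
Boundedness follows from $F\le a_\perp$. Put $\psi=u/\sqrt m$, so that $B=F\langle\psi,\dot\psi\rangle$. Since $E<m$, we have $\|\dot\psi\|_2^2\le D$. The equation gives
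\begin{equation}\label{amp}
\frac d{dt}\langle\psi,\dot\psi\rangle=\|\dot\psi\|_2^2-(a_1+a_\perp+M)+4n=\|\dot\psi\|_2^2+D+2n-2\le2(D+n-1).
\end{equation}
At times when $u\ne0$, write $F=\mu^2M$ with $\mu=\langle|\nabla'|\psi,\psi\rangle/M$. Then
\[
\dot F=\langle h,\dot\psi\rangle,\qquad h=4\mu|\nabla'|\psi-2\mu^2\psi .
\]
We compute
\[
\langle h,\psi\rangle=2F,\qquad\|h\|_2^2\|\psi\|_2^2=16Fa_\perp-12F^2\le(4a_\perp-2F)^2 .
\]
The largest eigenvalue of the quadratic form $w\mapsto\langle h,w\rangle\langle\psi,w\rangle$ on $L^2$ is $\frac12(\|h\|_2\|\psi\|_2+\langle h,\psi\rangle)$, which is therefore at most $2a_\perp$. Hence
\[
\dot F\,\langle\psi,\dot\psi\rangle\le2a_\perp\|\dot\psi\|_2^2\le2a_\perp D .
\]
Together with \eqref{amp}, this is the stated inequality when $u\neq 0$.

The same computation gives $|\dot B|\lesssim a_\perp$ at such times. If $u(t_0)=0$, then $|B(t)|\lesssim a_\perp\|u(t)\|_2=o(|t-t_0|)$. So $\dot B(t_0)=0$, the derivative $\dot B$ is continuous at $t_0$, and both sides of the inequality vanish there.
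\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Theorem \ref{thm1}(ii) was proved in Section 4, and the sharpness in Theorem \ref{thm2} is Lemma \ref{well}(iii). It remains to exclude $E_c<m(v)$, where $v=0$ for Theorem \ref{thm1}. Under our hypotheses one of the cases of Proposition \ref{pos} applies. Let $\lambda$ be the corresponding constant, and recall that $\lambda=0$ unless $v=0$. By Lemmas \ref{vir} and \ref{cor},
\begin{equation}\label{end}
\limsup_{T\to\infty}\frac1T\int_0^TL_\lambda(u(t))\,dt\le0 .
\end{equation}

Now let $w$ be a solution with data in $\cK$. For each $t$, the function $w(t)$ is either trapped or zero. It is not zero for all $t\in[0,1]$, since $0\notin\cK$. By Proposition \ref{pos} and $L_\lambda(0)=0$,
\[
\int_0^1L_\lambda(w(t))\,dt>0 .
\]
This integral depends continuously on the data, so it is at least some $c>0$ on the compact set $\cK$. Since $L_\lambda$ is translation invariant, $\int_t^{t+1}L_\lambda(u(t'))\,dt'\ge c$ for all $t\ge0$. This contradicts \eqref{end}. Hence $E_c=m(v)$, and every solution in $\cA_v$ scatters.
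\end{proof}

\end{document}
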